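# Spectrally multiplicative functionals on arbitrary Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a unital complex Banach algebra, and let $\phi:A\to\mathbb C$ satisfy $\phi(\mathbf 1)=1$ and $\phi(x)\phi(y)\in\sigma(xy)$ for all $x,y$. We prove, without assuming continuity, that $\phi$ agrees with a character on the principal component of the invertible group. We show that $\phi$ need not be a character even when it is continuous: there is a counterexample whenever the character space contains an analytic disc. In contrast, a continuous function satisfying the analogous condition for products of every length is always a character. In particular, every continuous multiplicative function with $\phi(x)\in\sigma(x)$ is linear.

## 1. Introduction

Throughout, $A$ is a unital complex Banach algebra and $G(A)$ is its invertible group. The component of $\mathbf 1$ in $G(A)$ is $G_1(A)=\{e^{x_1}\cdots e^{x_m}\}$. For a function $\phi:A\to\mathbb C$, consider the conditions
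$$\phi(x_1)\cdots\phi(x_n)\in\sigma(x_1\cdots x_n)\qquad\text{for all }x_1,\dots,x_n\in A.\tag{$S_n$}$$
We call $\phi$ *spectrally multiplicative* if it satisfies $(S_2)$. Then $\phi(\mathbf 1)=\pm1$, so after a change of sign $\phi$ is *unital*, meaning $\phi(\mathbf 1)=1$.

### Previous results

Kowalski and Słodkowski [10] proved that $\phi$ is a character if $\phi(0)=0$ and $\phi(x)-\phi(y)\in\sigma(x-y)$ for all $x,y$. Two multiplicative analogues have been studied.

*Spectrally multiplicative functions.* Without continuity, a unital spectrally multiplicative function need not be a character (Hatori, Miura and Takagi [7]). Touré, Schulz and Brits [14] proved that a continuous one on a $C^*$-algebra agrees with a character on $G_1(A)$. They also proved that a continuous one is a character if all spectra in $A$ are totally disconnected. The latter conclusion was obtained for $C^*$-algebras by Touré, Brits and Sebastian [13], and for Hermitian algebras by Brits, Hassen and Touré [4].

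*Multiplicative functions with $\phi(x)\in\sigma(x)$.* Maouche [12] showed that such a function agrees with a character on $G_1(A)$ but need not be linear. Continuous ones are known to be linear on $C^*$-algebras [5] and on Hermitian algebras [11]. Bayati and Sady [2] treat certain Banach function algebras.

The introduction of [4] records two conjectures for general Banach algebras. One is that Maouche's theorem has a spectrally multiplicative version. The other is that adding continuity to Maouche's hypotheses forces linearity.

### New results

We prove both conjectures. We also show that the theorem of [4, 13] fails for general Banach algebras.

**Theorem A.** *Let $A$ be any unital Banach algebra, and let $\phi$ be unital and spectrally multiplicative. Then there is a unique character $\chi$ with $\phi=\chi$ on $G_1(A)$.*

This removes both the $C^*$-hypothesis and continuity from the main theorem of [14].

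**Theorem B.** *Let $A$ be any unital Banach algebra. Suppose that $\phi$ satisfies $(S_n)$ for every $n\ge1$, and that $\lambda\mapsto\phi(\lambda\mathbf 1-x)$ is continuous on $\mathbb C$ for each $x$. Then $\phi$ is a character. In particular, every continuous multiplicative function with $\phi(x)\in\sigma(x)$ for all $x$ is a character.*

Let $H^\infty$ be the algebra of bounded holomorphic functions on the open unit disc $\mathbb D$.

**Theorem C.** *For $0<\varepsilon\le10^{-4}$ there is a continuous function $\Phi:H^\infty\to\mathbb C$ with the following properties.*

1. *$\Phi(f)\Phi(g)\in(fg)(\mathbb D)$ for all $f,g$.*
2. *$|\Phi(f)-f(0)|\le2\varepsilon|f(0)|$ for all $f$, and $\Phi(f)=f(0)$ if $f$ has no zeros.*
3. *If $\pi:A\to H^\infty$ is a unital homomorphism whose range contains a nonconstant function, then $\Phi\circ\pi$ is continuous, unital and spectrally multiplicative, but not linear.*

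This applies, for example, to the disc, ball and polydisc algebras, to $H^\infty$, and to $\ell^1(\mathbb Z_+)$. Thus $G_1(A)$ cannot be replaced by $A$ in Theorem A, even for continuous $\phi$. Likewise, $(S_1)$ and $(S_2)$ do not suffice in Theorem B. For singly generated algebras we obtain an exact criterion.

**Corollary D.** *Suppose that the polynomials in an element $a$ are dense in $A$. Then every continuous unital spectrally multiplicative function on $A$ is a character if and only if $\sigma(a)$ has empty interior.*

We do not know whether $(S_1),\dots,(S_n)$ suffice in Theorem B for some fixed $n\ge3$.

## 2. Proof of Theorem A

As in [10], we differentiate a Lipschitz function. For $y\in G(A)$ we have $\phi(y)\phi(y^{-1})=1$. Hence $\phi(x)/\phi(y)\in\sigma(xy^{-1})$, that is,
$$\frac{\phi(x)-\phi(y)}{\phi(y)}\in\sigma\big((x-y)y^{-1}\big)\qquad(x\in A,\ y\in G(A)).\tag{2.1}$$
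Since $\phi(y)\in\sigma(y)$, this gives $|\phi(x)-\phi(y)|\le\|y\|\|y^{-1}\|\|x-y\|$. So $\phi$ is locally Lipschitz on $G(A)$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $y\in G(A)$ and $v\in A$, put
$$\chi_y(v)=\lim_{\mathcal U}\ n\,\frac{\phi((\mathbf 1+v/n)y)-\phi(y)}{\phi(y)}.$$
The sequence is bounded by (2.1), and $\chi_y(0)=0$. For $v,w\in A$ and large $n$, (2.1) also gives
$$n\,\frac{\phi((\mathbf 1+v/n)y)-\phi((\mathbf 1+w/n)y)}{\phi((\mathbf 1+w/n)y)}\in\sigma\big((v-w)(\mathbf 1+w/n)^{-1}\big).$$
The denominator tends to $\phi(y)$, and the noninvertible elements form a closed set. Therefore $\chi_y(v)-\chi_y(w)\in\sigma(v-w)$. By the Kowalski–Słodkowski theorem, every $\chi_y$ is a character. Put $\chi=\chi_{\mathbf 1}$.

Let $u(\lambda)=e^{\lambda x_1}\cdots e^{\lambda x_m}$ and $F=\phi\circ u$. Then $F$ is locally Lipschitz. Since $u(\lambda+\zeta/n)=u(\lambda)+\zeta u'(\lambda)/n+O(n^{-2})$, we have
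$$\lim_{\mathcal U}n\big(F(\lambda+\zeta/n)-F(\lambda)\big)=\zeta F(\lambda)\,\chi_{u(\lambda)}\big(u'(\lambda)u(\lambda)^{-1}\big)\qquad(\zeta\in\mathbb C).$$
So the real differential of $F$ is complex linear wherever it exists. By Rademacher's theorem and Weyl's lemma, $F$ is entire. The same formula gives $F'(0)=\chi(x_1+\dots+x_m)$.

As $F(\lambda)\in\sigma(u(\lambda))$, the function $F$ has no zeros and is of exponential type. Also $F(0)=1$. Hence $F(\lambda)=e^{\lambda F'(0)}$, and
$$\phi(e^{x_1}\cdots e^{x_m})=e^{\chi(x_1+\dots+x_m)}=\chi(e^{x_1}\cdots e^{x_m}).$$
The character is unique because $G_1(A)$ spans $A$. ∎

## 3. Proof of Theorem B

We use Helgason's support theorem [8, Ch. I, Theorem 2.6]: *if a compactly supported continuous function on the plane has integral zero over every line missing a closed disc, then it vanishes outside that disc.*

By $(S_1)$, $\phi$ is unital. Let $\chi$ be given by Theorem A. Fix $x\in\ker\chi$ and $R>\|x\|$, and put
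$$\theta(a)=\phi(a\mathbf 1-x)/a\qquad(a\ne0).$$
Then $\theta$ is continuous, and $\theta(a)=1$ for $|a|\ge R$. It suffices to prove $\theta\equiv1$. Indeed, continuity then gives $\phi(a\mathbf 1-x)=a$ for all $a\in\mathbb C$, and every element of $A$ has the form $a\mathbf 1-x$ with $x\in\ker\chi$.

Let $F$ be entire with $F(0)\ne0$. Let $a_1,\dots,a_m$ be its zeros in $|z|<R$, with multiplicity. On that disc, $F(z)=e^{G(z)}\prod_j(a_j-z)$ with $G$ holomorphic. Theorem A gives $\phi(e^{G(x)})=e^{G(0)}$, so $(S_{m+1})$ yields
$$F(0)\prod_{F(a)=0}\theta(a)\in\sigma(F(x))\subset F(\mathbb C).\tag{3.1}$$

Let $K$ be the convex hull of the compact set $\{0\}\cup\theta^{-1}(0)$. Its complement in the Riemann sphere is simply connected. So $\theta=e^\ell$ on $\mathbb C\setminus K$, where $\ell$ is continuous and $\ell(a)=0$ for $|a|\ge R$.

**Claim.** *The integral of $\ell$ over every line $\Lambda$ missing $K$ is zero.*

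Write $\Lambda=\{z:\operatorname{Re}(\bar\zeta z)=s\}$, with $|\zeta|=1$ and $s>0$. The half-plane $\operatorname{Re}(\bar\zeta z)\ge s$ misses $K$. For $n\in\mathbb N$ and $0<|w|\le e^{-ns}$, put
$$F_w(z)=1-we^{n\bar\zeta z}.$$
Its zeros lie in that half-plane, on the line $\operatorname{Re}(\bar\zeta z)=-n^{-1}\log|w|$, with spacing $2\pi/n$. Define
$$E_n(w)=\operatorname{Log}(1-w)+\sum_{F_w(a)=0}\ell(a).$$
This is continuous in $w$. Since $F_w$ omits the value $1$, (3.1) shows that $E_n$ has no zeros. For small $|w|$ we have $E_n(w)=\operatorname{Log}(1-w)$. By homotopy, the restriction of $E_n$ to $|w|=e^{-ns}$ has winding number $1$ about $0$.

On this circle the zeros of $F_w$ lie on $\Lambda$. Convergence of Riemann sums gives
$$\sup_{|w|=e^{-ns}}\Big|\frac{2\pi}{n}E_n(w)-\int_\Lambda\ell\,|dz|\Big|\longrightarrow0.$$
If the integral were nonzero, the winding number would be $0$ for large $n$. This proves the claim.

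Let $B$ be a closed disc containing $K$ in its interior. Multiply $\ell$ by a continuous cutoff that vanishes near $K$ and equals $1$ outside $B$. The support theorem shows that $\ell=0$ outside $B$. Such discs have intersection $K$, so $\theta=1$ outside $K$.

If $\theta$ had zeros, it would have a zero $a$ of maximal modulus. But then $\theta(ta)=1$ for all $t>1$, contradicting continuity. Hence $K=\{0\}$ and $\theta\equiv1$. ∎

## 4. Reduction of Theorem C to a statement about divisors

A *divisor* is a locally finite sum of unit point masses on $\mathbb D$. Its points are counted with multiplicity. Write $Z(f)$ for the zero divisor of a holomorphic function $f\not\equiv0$. For a divisor $D$, put
$$n(D,z)=\sum_{a\in D}\Big(1-\frac{4|a-z|}{1-|z|}\Big)^+,\qquad T(D)=\sup_{z\in\mathbb D}\,(1-|z|)^{20}\,n(D,z).$$
The function $T$ is subadditive. It is also lower semicontinuous for vague convergence, that is, convergence against $C_c(\mathbb D)$.

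Let $\mathcal D=\{D:T(D)<\infty\}$. Give it the metrizable topology in which $D_\nu\to D$ means that $D_\nu\to D$ vaguely and $T(D_\nu)\to T(D)$.

**Lemma 1.** *The map $Z:\{f\in H^\infty:f(0)\ne0\}\to\mathcal D$ is well defined and continuous.*

*Proof.* Jensen's formula gives $\sum_{a\in Z(f)}(1-|a|)\le\log(\|f\|/|f(0)|)$. Points contributing to $n(Z(f),z)$ satisfy $1-|a|\ge\frac34(1-|z|)$. Thus
$$(1-|z|)^{20}n(Z(f),z)\le\tfrac43(1-|z|)^{19}\log(\|f\|/|f(0)|).$$
If $f_\nu\to f$, Hurwitz's theorem gives $Z(f_\nu)\to Z(f)$ vaguely. Hence $n(Z(f_\nu),\cdot)\to n(Z(f),\cdot)$ locally uniformly. The displayed bound controls $z$ near the boundary, so $T(Z(f_\nu))\to T(Z(f))$. ∎

Let $\mathcal H$ be the set of holomorphic $h:\mathbb D\to\mathbb C$ with $\operatorname{Im}h(0)\ge1$. For $h\in\mathcal H$, put
$$L(h)=Z(1-e^{2\pi ih})=\sum_{j\in\mathbb Z}Z(h-j),\qquad\omega(h)=e^{2\pi i\operatorname{Re}h(0)}.$$

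**Proposition 2.** *There is a continuous $\eta:\mathcal D\to\mathbb C$, with $|\eta|\le1$ and $\eta(0)=0$, such that*
$$\operatorname{Re}\big[(\eta(D)+\eta(D'))\,\overline{\omega(h)}\big]\ge0\tag{4.1}$$
*whenever $h\in\mathcal H$, $D,D'\in\mathcal D$ and $D+D'=L(h)$. The inequality is strict if $D'=0$ and $T(D)$ exceeds an absolute constant.*

We prove this in Sections 5 and 6.

**Proof of Theorem C, given Proposition 2.** Define
$$\Phi(f)=f(0)\,e^{-\varepsilon\eta(Z(f))}\quad\text{if }f(0)\ne0,\qquad\Phi(f)=0\quad\text{if }f(0)=0.$$
Property 2 is immediate. Continuity follows from Lemma 1 where $f(0)\ne0$, and from property 2 where $f(0)=0$.

Property 1 is clear if $f(0)g(0)=0$. Otherwise let $c=\Phi(f)\Phi(g)\ne0$, and suppose that $fg$ omits $c$. Then $1-fg/c=e^{2\pi ih}$ with $h$ holomorphic, and
$$e^{2\pi ih(0)}=1-e^\xi,\qquad\text{where }\xi=\varepsilon\big(\eta(Z(f))+\eta(Z(g))\big).$$
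In particular $\xi\ne0$. Since $|1-e^\xi|\le4\varepsilon<e^{-2\pi}$, we have $h\in\mathcal H$. Moreover $L(h)=Z(f)+Z(g)$ and $\omega(h)=(1-e^\xi)/|1-e^\xi|$. But
$$\operatorname{Re}\big[\xi\,\overline{(1-e^\xi)}\big]=-|\xi|^2\operatorname{Re}\frac{e^\xi-1}{\xi}<0,$$
contradicting (4.1).

For property 3, each map $x\mapsto\pi(x)(z)$ is a character. So $\pi$ is continuous and $\pi(x)(\mathbb D)\subset\sigma(x)$. Hence $\phi=\Phi\circ\pi$ is continuous, unital and spectrally multiplicative. It agrees on $G(A)$ with the character $\chi(x)=\pi(x)(0)$, so if it were linear it would equal $\chi$.

Choose $x$ such that $f=\pi(x)$ is nonconstant and $f(0)=0$. For $t>0$, put
$$h_t=i+tf,\qquad y_t=\mathbf 1-e^{-2\pi}e^{2\pi itx}.$$
Then $Z(\pi(y_t))=L(h_t)$ and $\chi(y_t)\ne0$. By the open mapping theorem, the number of integer values of $h_t$ on $|z|<1/8$ tends to infinity with $t$. So $T(L(h_t))\to\infty$. For large $t$ we therefore have $0<|\eta(L(h_t))|\le1$, and thus $\phi(y_t)\ne\chi(y_t)$. ∎

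## 5. A rigidity lemma

For $D\in\mathcal D$, let
$$\mathcal H(D)=\{h\in\mathcal H:\ D\le L(h),\ \ T(L(h))\le\tfrac52T(D)\}.$$
This set is invariant under adding integers. We show that, when $T(D)$ is large, its members nearly coincide up to integer translation and a factor of $2$.

We need two classical estimates. Let $B$ be an open disc, let $0<t<1$, and let $B_t$ be the concentric closed disc with $t$ times the radius. The pseudohyperbolic distance in $B$ between two points of $B_t$ is at most $2t/(1+t^2)\le1-(1-t)^2/2$.

First, if $F$ is bounded and holomorphic on $B$ and has at least $m$ zeros in $B_t$, then division by Blaschke factors gives
$$\sup_{B_t}|F|\le\big(1-\tfrac12(1-t)^2\big)^m\sup_B|F|.\tag{5.1}$$

Second, suppose that $h$ is holomorphic on $B$, vanishes at some $a\in B_t$, and takes at most $M\in\mathbb N$ distinct integer values. Then
$$\sup_{B_t}|h|\le6M\exp\big(28(1-t)^{-2}\big).\tag{5.2}$$
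Indeed, $h$ omits integers $j_1\in[-2M,-M]$ and $j_2\in[M,2M]$. The function $G=(h-j_1)/(j_2-j_1)$ omits $0$ and $1$, and $|G(a)|<1$. Map $(B,a)$ conformally to $(\mathbb D,0)$ and apply Schottky's theorem in Ahlfors's form [1]: a holomorphic $G$ on $\mathbb D$ omitting $0$ and $1$ satisfies
$$\log|G(z)|\le\frac{1+|z|}{1-|z|}\big(7+\log^+|G(0)|\big).$$

Fix $\kappa=10^{-4}$.

**Lemma 3.** *There is $T_0\ge1/\kappa$ with the following property. For each $D\in\mathcal D$ with $T=T(D)\ge T_0$, there is a closed disc $U\subset\mathbb D$ centred at $0$ such that, for all $h,k\in\mathcal H(D)$:*

1. *$h$ takes both an even and an odd integer value in the interior of $U$;*
2. *$|ph-qk-m|<1/(10T)$ on $U$, for some $m\in\mathbb Z$ and some $(p,q)\in\{(1,1),(1,2),(2,1)\}$;*
3. *if $q=2$, then $T(L(h))>(2-\kappa)T$.*

*Proof.* For each $D$, fix $z$ with $(1-|z|)^{20}n(D,z)\ge T-1$. Put
$$d=1-|z|,\qquad N=Td^{-20},\qquad U=\{a:|a|\le1-d/2\},\qquad\Delta=\{a:|a-z|\le d/4\}.$$
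Then $\Delta$ lies in the interior of $U$.

Consider any sequence $(D_\nu,h_\nu,k_\nu)$ with $h_\nu,k_\nu\in\mathcal H(D_\nu)$ and $T(D_\nu)\to\infty$. It suffices to prove the three conclusions along a subsequence. We usually suppress $\nu$ and take it large. Positive constants $c,C$ may change from line to line but are independent of $\nu$. We have
$$N\ge T,\qquad d\ge N^{-1/20},\qquad n(D,z)=(1+o(1))N.$$
In particular, $D$ has at least $N/2$ points in $\Delta$. After subtracting integers, we may assume that $h$ and $k$ vanish at one of them. Steps 1–3 apply equally to $h$ and $k$.

*Step 1: growth.* If $1-|z'|\ge d/8$, then $n(L(h),z')\le CN$. So $L(h)$ has at most $CN$ points within distance $d/64$ of $z'$. By covering, it has at most $CN$ points in $|a-z|<3d/4$, and at most $CNd^{-2}$ points in $|a|<1-d/8$. Now (5.2) gives
$$|h|\le CN\ \text{ on }|a-z|\le d/2,\qquad|h|\le\exp(CN^{1/10})\ \text{ on }|a|\le1-d/4.\tag{5.3}$$
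Since $N^{1/4}d^2\ge N^{3/20}$, (5.1) has the following consequence.

$(*)$ If $F$ is holomorphic on $\mathbb D$, satisfies $|F|\le\exp(CN^{1/10})$ on $|a|\le1-d/4$, and has at least $cN^{1/4}$ zeros in $U$, then
$$\sup_U|F|\le\exp(CN^{1/10}-cN^{3/20})=o(1/N).$$

*Step 2: nonconstant limits.* On $|\zeta|<2$, put
$$H_\nu(\zeta)=h(z+d\zeta/4)/N,\qquad K_\nu(\zeta)=k(z+d\zeta/4)/N.$$
By (5.3) these functions are uniformly bounded. We may assume that they converge locally uniformly to $H$ and $K$.

Write $\max_\Delta|h|=\mu N$. If $\mu N<1$, then $h$ has at least $N/2$ zeros in $\Delta$, and $(*)$ contradicts $\operatorname{Im}h(0)\ge1$. Hence $\mu N\ge1$, and $h$ takes at most $3\mu N$ integer values on $\Delta$.

For each such value $j$ we have $\max_\Delta|h-j|\ge\mu N/2$, because $h$ vanishes somewhere on $\Delta$. By (5.1) with $t=1/2$ and (5.3), the function $h-j$ has at most $C\log(C/\mu)$ zeros in $\Delta$. Therefore
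$$N/2\le C\mu N\log(C/\mu),$$
which forces $\mu\ge c$. It follows that $H$ is nonconstant, and that $h$ takes each integer value at most $C$ times on $\Delta$.

*Step 3: equidistribution.* For real $t$, put
$$\Gamma_\nu(t)=\sum_{H_\nu(\zeta)=t}(1-|\zeta|)^+,$$
counting multiplicity, and define $\Gamma$ in the same way from $H$. These functions are supported in a common compact interval. By Hurwitz's theorem, $t_\nu\to t$ implies $\Gamma_\nu(t_\nu)\to\Gamma(t)$. So $\Gamma$ is continuous and $\Gamma_\nu\to\Gamma$ uniformly.

Let $I=\int\Gamma$. For fixed $q\ge1$ and any $l$, the points at which $h\equiv l\pmod q$ contribute
$$\sum_{j\equiv l\ (\mathrm{mod}\ q)}\Gamma_\nu(j/N)=(I/q+o(1))N\tag{5.4}$$
to $n(L(h),z)$. Since $n(D,z)\le n(L(h),z)\le\frac52N$, the case $q=1$ gives $1\le I\le\frac52$. The case $q=2$ then proves conclusion 1.

*Step 4: a linear relation.* We use the lattice-point argument of Jarník [9] and Bombieri–Pila [3].

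Let $V$ be the finite set of values of $H$ at its critical points in $|\zeta|\le1$. By Step 2, at most $C(\delta N+1)$ points of $D$ in $\Delta$ have $h/N$ within $\delta$ of $V$. Fix $\delta$ so small that this number is at most $N/4$. In the coordinate $\zeta$, the remaining points lie in the fixed compact set
$$\{\zeta:|\zeta|\le1,\ \operatorname{dist}(H(\zeta),V)\ge\delta/2\},$$
on which $H'\ne0$.

By Hurwitz's theorem, each point of this set has a neighbourhood $W$ with the following property. There are concentric discs $Q\Subset Q'$ and, for large $\nu$, holomorphic inverse branches $\psi_\nu:Q'\to\{|\zeta|<2\}$ of $H_\nu$ with $W\subset\psi_\nu(Q)$. Take a finite cover by such neighbourhoods. Along a subsequence, one of them contains at least $cN$ of our points. These are simple points of $L(h)$, and $h$ takes distinct values at them.

Put $\gamma(u)=NK_\nu(\psi_\nu(u/N))$ for $u/N\in Q$. Cauchy's estimates give
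$$|\gamma'|\le C,\qquad|\gamma''|\le C/N.$$
The function $\gamma$ is integer-valued on a set $J$ of at least $cN$ integers, lying in an interval of length $CN$. Some interval of length $N^{1/4}$ therefore contains a subset $J_0\subset J$ with at least $cN^{1/4}$ elements. For $j_1<j_2<j_3$ in $J_0$, the integer
$$(j_2-j_1)\big(\gamma(j_3)-\gamma(j_2)\big)-(j_3-j_2)\big(\gamma(j_2)-\gamma(j_1)\big)$$
has modulus at most $CN^{3/4}/N<1$, so it is zero. Thus the points $(j,\gamma(j))$, $j\in J_0$, are collinear.

Two elements of $J_0$ are at distance at most $C$. So the slope is $p/q$ in lowest terms, with $1\le q\le C$ and $|p|\le C$. Pass to a subsequence on which $p$ and $q$ are constant. For some integer $m$ with $|m|\le CN$, the function $F=ph-qk-m$ has at least $cN^{1/4}$ zeros in $U$. By $(*)$,
$$\sup_U|ph-qk-m|=o(1/N).\tag{5.5}$$
Taking imaginary parts at $0$ shows that $p>0$.

*Step 5: the coefficients.* The function $F$ is integer-valued on $D$, so by (5.5) it vanishes at every point of $D$ in $U$. At these points $h$ therefore lies in a single residue class modulo $q$. By (5.4),
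$$(1+o(1))N=n(D,z)\le(I/q+o(1))N.$$
Hence $q\le I\le5/2$. The same argument for $k$ gives $p\le5/2$. Together with (5.5) and $N\ge T$, this proves conclusion 2.

If $q=2$, then $I\ge2$, and $T(L(h))\ge d^{20}n(L(h),z)=(I+o(1))T$. This proves conclusion 3. ∎

## 6. Proof of Proposition 2

The plan is to let the larger of $D$ and $D'$ contribute the longer vector in (4.1), pointing roughly in the direction $\omega(h)$. The factor $2$ in Lemma 3 requires a small correction term.

### Labels

Let $0\ne D\in\mathcal D$. A *label* for $D$ is a pair $(k,U)$, where $k$ is holomorphic on $\mathbb D$ and $U\subset\mathbb D$ is a closed disc centred at $0$, satisfying the following two conditions.

**(a)** At every point $a$ of $D$ in $U$, $\operatorname{dist}(k(a),\mathbb Z)<1/10$.

**(b)** Every $h\in\mathcal H(D)$ takes both an even and an odd integer value on $U$. Moreover, there are $q\in\{1,2\}$ and $m\in\mathbb Z$ such that
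$$|h-qk-m|<\frac1{10\,T(D)}\quad\text{on }U,$$
and such that $T(L(h))>(2-\kappa)T(D)$ if $q=2$.

We fix one such $q$ and call it the *type* of $h$ for this label.

**Lemma 4.** *If $D_0\in\mathcal D$ and $T(D_0)\ge T_0$, then some pair $(k,U)$ is a label for every $D$ in a neighbourhood of $D_0$.*

*Proof.* Take $U$ from Lemma 3. If $\mathcal H(D_0)$ is empty, take $k=0$. Otherwise choose $k\in\mathcal H(D_0)$ with
$$\operatorname{Im}k(0)<\tfrac32\inf\{\operatorname{Im}h(0):h\in\mathcal H(D_0)\}.$$
Then $\operatorname{Im}(2h(0)-k(0))>1/2$ for every $h\in\mathcal H(D_0)$, which excludes $(p,q)=(2,1)$ in Lemma 3. So $(k,U)$ is a label for $D_0$.

Let $D_\nu\to D_0$. Points of $D_\nu$ in $U$ can accumulate only at points of $D_0$, where $k$ is an integer. Hence (a) holds for large $\nu$.

Suppose that (b) fails along a subsequence, for functions $h_\nu\in\mathcal H(D_\nu)$. Choose points $a_\nu$ of $D_\nu$ converging to a point of $D_0$, and subtract integers so that $h_\nu(a_\nu)=0$. The numbers $T(L(h_\nu))$ are bounded, so the divisors $L(h_\nu)$ have bounded mass on each compact set. By (5.2), a subsequence of $(h_\nu)$ converges locally uniformly to some $h\in\mathcal H$.

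Then $L(h_\nu)\to L(h)$ vaguely. Consequently $D_0\le L(h)$ and
$$T(L(h))\le\liminf T(L(h_\nu))\le\tfrac52T(D_0).$$
Thus $h\in\mathcal H(D_0)$, and Lemma 3 applies to $h$ and $k$, with $p=1$. Its three conclusions pass to $(D_\nu,h_\nu)$ for large $\nu$. Here we use $T(D_\nu)\to T(D_0)$ together with, respectively, Hurwitz's theorem, uniform convergence on $U$, and lower semicontinuity of $T$. This is a contradiction. ∎

### Admissible vectors

Define continuous functions $\rho$ and $b$ on $[0,\infty)$, both zero on $[0,1]$, by
$$\rho(s)=\Big(\frac45-\frac1s\Big)^+,\qquad b(s)=\min\Big\{s-1,\frac1{30s}\Big\}\qquad(s\ge1).$$
For $|\alpha|=1$, put
$$w(\alpha)=\big(\operatorname{Re}\alpha+\tfrac34\big)^+(\alpha+\alpha^2).$$
Then $|w|\le7/2$. For $q=1,2$ we have $\operatorname{Re}[(\alpha+\alpha^2)\bar\alpha^q]=1+\operatorname{Re}\alpha$. Hence
$$|\omega-\alpha^q|\le\tfrac1{40}\quad\Longrightarrow\quad\operatorname{Re}[w(\alpha)\bar\omega]\ge\tfrac15\big(\operatorname{Re}\alpha+\tfrac34\big)^+.\tag{6.1}$$

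Let $D\in\mathcal D$ and $s=T(D)/T_0$. If $s\le1$, the only *admissible vector* for $D$ is $0$. If $s>1$, the admissible vectors are the numbers
$$v=\rho(s)\alpha+b(s)w(\alpha),\qquad\alpha=e^{2\pi i\operatorname{Re}k(0)},\tag{6.2}$$
where $(k,U)$ is a label for $D$. In all cases $|v|\le1$.

**Lemma 5.** *Let $h\in\mathcal H$, $D,D'\in\mathcal D$ and $D+D'=L(h)$. If $v,v'$ are admissible for $D,D'$, then $\operatorname{Re}[(v+v')\overline{\omega(h)}]\ge0$. The inequality is strict if $D'=0$ and $T(D)>\frac54T_0$.*

*Proof.* Write $\omega=\omega(h)$, and use primes for the data belonging to $D'$. We may assume that $s'\le s$ and $s>1$.

Since $T(L(h))\le T(D)+T(D')\le2T(D)$, we have $h\in\mathcal H(D)$. Let $q$ be its type. By (b) and subadditivity,
$$|\omega-\alpha^q|\le\frac1{T(D)}\le\frac\kappa s,\qquad\text{and}\qquad q=2\ \Longrightarrow\ s'>(1-\kappa)s.\tag{6.3}$$
By (6.1),
$$q=1\ \Longrightarrow\ \operatorname{Re}(v\bar\omega)\ge\rho(s)(1-\kappa/s)\ge0.\tag{6.4}$$

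*Case 1: $s'\le\frac23s$.* Then $q=1$. If $s'\le1$, then $v'=0$ and (6.4) gives the result, including the strict assertion. If $s'>1$, then
$$\rho(s)-\rho(s')\ge\min\Big\{\frac45,\frac1{s'}\Big\}-\frac2{3s'}\ge\frac2{15s'},\qquad|v'|\le\rho(s')+\frac7{60s'}.$$
Therefore $\operatorname{Re}[(v+v')\bar\omega]\ge\frac1{60s'}-\frac\kappa s>0$.

*Case 2: $s'>\frac23s$.* Now $T(L(h))<\frac52T(D')$, so $h\in\mathcal H(D')$ as well. If $s'>1$, let $q'$ be its type for the label of $D'$. Then $|\omega-\alpha'^{\,q'}|\le\kappa/s'$.

By (6.1) and (6.4), $\operatorname{Re}(v\bar\omega)$ can be negative only if $q=2$ and $s>5/4$. Likewise, $\operatorname{Re}(v'\bar\omega)$ can be negative only if $q'=2$ and $s'>5/4$. We may assume that one of these two situations occurs. Then $s'>6/5$ by (6.3), so
$$b(s),\,b(s')\ge\frac1{30s}.\tag{6.5}$$

Put $\tau=2\kappa/s$. Both $|\omega-\alpha^q|$ and $|\omega-\alpha'^{\,q'}|$ are at most $\tau$. Also, by (6.3),
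$$q=2\ \Longrightarrow\ 0\le\rho(s)-\rho(s')\le\frac1{s'}-\frac1s\le\tau.\tag{6.6}$$
We claim that
$$\operatorname{Re}\big[(\rho(s)\alpha+\rho(s')\alpha')\bar\omega\big]\ge-2\tau,\qquad\max(\operatorname{Re}\alpha,\operatorname{Re}\alpha')\ge-\tfrac12-2\tau.\tag{6.7}$$

Suppose first that the types differ. Write $\rho_j,\alpha_j$ for the data belonging to type $j$. By (6.6) if $q=2$, and by monotonicity of $\rho$ if $q=1$, we have $\rho_2\le\rho_1+\tau$. The first expression in (6.7) is therefore at least $\rho_1(1-\tau)-\rho_2\ge-2\tau$. The second inequality follows from $|\alpha_1-\alpha_2^2|\le2\tau$ and the fact that $\max(\cos t,\cos2t)\ge-1/2$ for all real $t$.

Suppose next that $q=q'=2$. By (a) and (b), $h\equiv m\pmod2$ at the points of $D$ in $U$, and $h\equiv m'\pmod2$ at the points of $D'$ in $U'$. The disc $U\cap U'$ is one of $U,U'$, so $h$ takes values of both parities there. Since $D+D'=L(h)$, the integer $m-m'$ must be odd. Evaluating (b) at $0$ gives
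$$|2k(0)-2k'(0)+m-m'|<\frac1{5\,T(D')},$$
and hence $|\alpha+\alpha'|\le1/T(D')\le\tau$. Together with (6.6), this proves (6.7).

Finally, $2\tau<1/20$. By (6.1), (6.5) and (6.7), the two terms involving $w$ contribute at least $\frac1{30s}\cdot\frac1{25}$. Thus
$$\operatorname{Re}[(v+v')\bar\omega]\ge\frac1{750s}-\frac{4\kappa}s>0.\qquad∎$$

### Gluing

Every point of $\mathcal D$ has an open neighbourhood on which admissible vectors can be chosen continuously. On $\{T<T_0\}$, choose $0$. Near any other point, use (6.2) with the fixed label from Lemma 4; this formula gives $0$ when $s\le1$.

Since $\mathcal D$ is metrizable, there is a locally finite partition of unity $(\lambda_i)$ subordinate to this cover. With $v_i$ the corresponding local choices, put
$$\eta=\sum_i\lambda_iv_i.$$
Then $\eta$ is continuous, $|\eta|\le1$ and $\eta(0)=0$. Moreover,
$$\eta(D)+\eta(D')=\sum_{i,j}\lambda_i(D)\lambda_j(D')\big(v_i(D)+v_j(D')\big).$$
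Lemma 5 now gives (4.1) and the strict assertion. This proves Proposition 2, and with it Theorem C. ∎

## 7. Proof of Corollary D

Let $A$ be commutative with character space $M$, and let $B$ be the uniform closure of its Gelfand transforms in $C(M)$. A character $\chi$ is a *strong boundary point* if, for every neighbourhood $V$ of $\chi$ and every $\delta>0$, some $p\in B$ satisfies $p(\chi)=1=\|p\|$ and $|p|<\delta$ off $V$. The next proof combines the two-value strategy of [4, 13] with peaking functions, which are also used in [2].

**Proposition 6.** *Let $A$ be commutative, and let $\phi$ be continuous, unital and spectrally multiplicative. If the character $\chi$ of Theorem A is a strong boundary point, then $\phi=\chi$.*

*Proof.* Suppose that $\chi(x)\ne0$ and $c=\phi(x)\notin\{0,\chi(x)\}$. The closed discrete set $E=\{u\in\mathbb C:\chi(x)e^u=c\}$ does not contain $0$. Choose a thin closed rectangle missing $E$, with $0$ on its boundary and with an interior point $u_0$ satisfying $|e^{u_0}|\|x\|<|c|$. Let $\gamma$ map $\overline{\mathbb D}$ homeomorphically onto this rectangle, conformally on $\mathbb D$, with $\gamma(0)=u_0$ and $\gamma(1)=0$.

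By compactness, $\chi$ has a neighbourhood $V$ on which $\hat x\,e^{\gamma(\zeta)}\ne c$ for all $|\zeta|\le1$. Choose $\delta$ so that $|e^{\gamma(\zeta)}|\|x\|<|c|$ for $|\zeta|<\delta$, and take the corresponding $p$. Then $\gamma\circ p\in B$ vanishes at $\chi$, and $\hat x\,e^{\gamma\circ p}$ omits $c$ on $M$.

By approximation there is $y\in A$ with $\chi(y)=0$ and $c\notin\sigma(xe^y)$. But $\phi(x)\phi(e^y)=c$ by Theorem A, a contradiction.

So the continuous function $\phi/\chi$ takes only the values $0$ and $1$ on the connected dense set $A\setminus\ker\chi$. It equals $1$ at $\mathbf 1$. Hence $\phi=\chi$. ∎

Now suppose that the polynomials in $a$ are dense in $A$. Then $M$ is identified with $\sigma(a)$, this set has connected complement, and $B$ is the uniform closure of the polynomials on it [6].

If $\sigma(a)$ has empty interior, Lavrentiev's theorem [6] gives $B=C(M)$. Every character is then a strong boundary point, and Proposition 6 applies.

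If $\sigma(a)$ contains a disc $\lambda_0+r\mathbb D$, then $\pi(x)(z)=\hat x(\lambda_0+rz)$ defines a unital homomorphism into $H^\infty$ with $\pi(a)$ nonconstant. Theorem C gives a counterexample. ∎
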